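\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Perturbations of quadratic Hamiltonian centers]
{On the number of limit cycles in perturbations of arbitrary degree of quadratic Hamiltonian centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider perturbations of degree $n$ of a quadratic Hamiltonian system whose first Melnikov function does not vanish identically. Horozov and Iliev bounded the number of zeros of this function by $5n+15$. For every generic system with one center and three saddles, we prove that the exact bound is $\lfloor(4n-2)/3\rfloor$ whenever $n$ is prime to $6$. The same number is the exact bound for the limit cycles in the finite plane. For the other values of $n$ the exact bound exceeds this number by at most three. We also show that with two centers a single period annulus can produce at least $3n/2-9$ limit cycles. Thus, already for cubic Hamiltonians, the number of zeros of an Abelian integral can exceed the dimension of the space of integrals by an amount which grows linearly with $n$.
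\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

The subject of this paper is the birth of limit cycles from a quadratic Hamiltonian center under polynomial perturbations of any degree. We call a real cubic polynomial $H(x,y)$ \emph{generic} if its cubic part has three distinct linear factors over $\C$ and $H$ has four distinct critical values in $\C$. The critical points of a generic cubic with a center form one of three configurations \cite{HI1}:
\begin{itemize}
\item one center and three saddles,
\item two centers and two saddles,
\item one center, one saddle and a pair of complex conjugate points.
\end{itemize}
Each configuration occurs on an open set of cubics. Consider the system
\begin{equation}\label{sys}
\dot x=H_y(x,y)+\epsilon X_n(x,y,\epsilon),\qquad
\dot y=-H_x(x,y)+\epsilon Y_n(x,y,\epsilon),
\end{equation}
where $X_n$ and $Y_n$ are polynomials in $x,y$ of degree at most $n$ whose coefficients are analytic in $\epsilon$. Let $\delta(h)\subset\{H=h\}$, $h\in\Sigma$, be the ovals of a period annulus, and let $D_h$ be the disc bounded by $\delta(h)$. The displacement function is $\epsilon I(h)+O(\epsilon^2)$, where
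\begin{equation}\label{I}
I(h)=\oint_{\delta(h)}\omega,\qquad \omega=Y_n(x,y,0)\,dx-X_n(x,y,0)\,dy.
\end{equation}
Denote by $\A_n=\A_n(H)$ the space of these Abelian integrals. By Green's formula it consists of the functions $\iint_{D_h}f\,dxdy$, where $f$ is a polynomial of degree at most $n-1$. Throughout the paper
\[
k=\left\lfloor\frac{n+1}{3}\right\rfloor,\qquad d_n=n+k .
\]
For generic $H$ one has $\dim\A_n=d_n$, see Corollary \ref{dim}.

The limit cycles of \eqref{sys} that stay in a compact set tend, as $\epsilon\to0$, to

(a) a center,

(b) a separatrix loop, or

(c) an oval of a period annulus.

\noindent If $I\not\equiv0$, then all three kinds are controlled by $I$. The infinitesimal 16th Hilbert problem \cite{A} for cubic Hamiltonians asks for the largest number $Z(3,n)$ of zeros in $\Sigma$ of a nonzero integral \eqref{I}. A closely related question is whether $\A_n$ is a \emph{Chebyshev space}, that is, whether its nonzero elements have at most $\dim\A_n-1$ zeros.

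For $n=2$ the answer is $Z(3,2)=2$. Horozov and Iliev \cite{HI1} treated the configuration with three saddles, and the proof was completed in \cite{G3,LZ}; see also \cite{CLLZ}. Integrals over cubic curves also govern the quadratic perturbations of the codimension four centers $Q_4$. For these centers Gavrilov and Iliev \cite{GI2} obtained the bound eight, Zhao \cite{Z} lowered it to five, and Meng and Zhao \cite{MZ} recently proved the sharp bound three.

Much less is known for general $n$. The sharp bound $n-1$ was found by Petrov \cite{P} for $H=y^2+x^3-x$, and by Gavrilov \cite{G2} for reversible cubics with one center and one saddle. None of these cubics is generic. For arbitrary cubics, Horozov and Iliev \cite{HI2} proved that $Z(3,n)\le 5n+15$. From below, the dimension gives $d_n-1$ zeros. By tuning the coefficients of $H$ as well, Yu and Han \cite{YH} found $d_n+1=\lfloor4(n+1)/3\rfloor$ small limit cycles for $3\le n\le20$. These lower bounds suggest the growth rate $4n/3$.

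Our first theorem shows that this rate is correct for every generic cubic with three saddles, and gives the exact number for one third of all degrees. Put
\[
\rho_n=\begin{cases}
0,& n\equiv\pm1\pmod 6,\\
1,& n\equiv0\pmod 6,\\
2,& n\equiv\pm2\pmod 6,\\
3,& n\equiv3\pmod 6.
\end{cases}
\]

\begin{theorem}\label{t1}
Let $H$ be a generic cubic with one center and three saddles, let $n\ge1$, and suppose that $I\not\equiv0$. Then $I$ has at most $d_n-1+\rho_n$ zeros in $\Sigma$, counted with multiplicity. In any fixed compact set, system \eqref{sys} has at most $d_n-1+\rho_n$ limit cycles for small $\epsilon\ne0$. Moreover, for every such $H$ there is a perturbation with $d_n-1$ limit cycles.

In particular, if $n$ is prime to $6$, then $\A_n$ is a Chebyshev space, and the exact bound for both the zeros and the limit cycles is $\lfloor(4n-2)/3\rfloor$.
\end{theorem}

To our knowledge, no sharp bound was known on an open set of cubics for infinitely many $n$. Our second theorem shows that the rate $4n/3$ is false when there are two centers.

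\begin{theorem}\label{t2}
Let $n=6q+2$ with $q\ge1$.
\begin{itemize}
\item[(a)] There is a nonempty open set of generic cubics with two centers, for each of which some $I\in\A_n$ changes sign at least $9q+2$ times on one period annulus. Here $\dim\A_n=8q+3$.
\item[(b)] For the reversible cubic $H=y\left(x^2+(y-1)(y+a)\right)$ with $a>0$ small, some $I\in\A_n$ changes sign at least $7q+1$ times on one period annulus.
\end{itemize}
Each sign change yields a limit cycle of \eqref{sys}. Consequently $Z(3,n)\ge\frac32n-9$ for all $n$.
\end{theorem}

Part (b) should be compared with the bound $n-1=6q+1$ of \cite{G2}. An unbounded failure of the Chebyshev property was found earlier by Gavrilov and Iliev \cite{GI1}, for hyperelliptic integrals of growing genus. In Theorem \ref{t2} the genus is always one.

The paper is arranged as follows. Section 2 recalls Petrov's argument and the other known results that we need. Section 3 describes the analytic continuation of $I$, and Section 4 contains the asymptotic expansions. Theorems \ref{t1} and \ref{t2} are proved in Sections 5 and 6. Section 7 says what remains open.

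\section{A sketch of Petrov's argument and other known results}

Petrov's method \cite{P} continues $I$ to a cut plane and estimates its zeros by the sign changes of its imaginary part on the cut. We use it in the following form. Zeros are always counted with multiplicity.

\begin{lemma}\label{petrov}
Let $G$ be holomorphic in $\C\setminus[c,\infty)$ and real on $(-\infty,c)$. Suppose that $G$ extends continuously to the upper side of the cut, except at finitely many points where it grows at most logarithmically. Suppose also that $G=o(|h|^N)$ at infinity for some $N\in\Z$. If $\Im G(t+i0)$ is not identically zero and changes sign $S$ times on $(c,\infty)$, then $G$ has at most $N+S$ zeros in $(-\infty,c)$.
\end{lemma}

\begin{proof}
Suppose not. Let $\Pi$ be the monic polynomial whose roots are $\max(N+S+1,0)$ of these zeros. Choose a real polynomial $T\neq0$ of degree $S$ with $T(t)\Im G(t+i0)\ge0$ on the cut. The function $GT/\Pi$ is holomorphic in the cut plane and is $o(|h|^{-1})$. Cauchy's theorem gives
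\[
\int_c^\infty\frac{T(t)\Im G(t+i0)}{\Pi(t)}\,dt=0 .
\]
This is impossible, because $\Pi>0$ on the cut.
\end{proof}

For $H=y^2+x^3-x$, one divides $I$ by a period and applies this argument. The imaginary part is then a polynomial times a function of constant sign. For a generic cubic this is no longer true, because $\omega$ has residues at the three points at infinity. Gavrilov \cite{G3} removed the residues for $n=2$ by differentiating twice, and we shall differentiate $k+1$ times.

The new step is to bound the sign changes on the cut by the number of zeros of $I$ on the other side of the center. That number is unknown, but it occurs on both sides of the final inequality and cancels. Sign counts of a similar kind are used for Angelesco and Nikishin systems \cite{NS}. Ours rests on Laguerre's rule of signs.

\begin{lemma}[{\cite[Part V, Problem 80]{PS}}]\label{laguerre}
Let $\phi\not\equiv0$ be continuous on an interval and change sign $S$ times. Then $\int e^{st}\phi(t)\,dt$ has at most $S$ zeros in any open interval of real $s$ on which it converges absolutely.
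\end{lemma}

\begin{proposition}[\cite{Il,G1}]\label{ily}
Let $H$ be generic. Then $I\equiv0$ if and only if $\omega=dA+B\,dH$ for some polynomials $A$ and $B$.
\end{proposition}

\begin{corollary}\label{dim}
If $H$ is generic, then $\dim\A_n=d_n$, and some $I\in\A_n$ has $d_n-1$ simple zeros.
\end{corollary}

\begin{proof}
By Proposition \ref{ily}, $\iint_{D_h}f\equiv0$ if and only if $f=\{H,B\}:=H_xB_y-H_yB_x$ for some polynomial $B$. The cubic part $H_3$ of $H$ is squarefree. Hence a homogeneous polynomial commuting with $H_3$ is a multiple of a power of $H_3$. After subtracting a polynomial in $H$ from $B$, we may therefore assume that $\deg B\le n-2$. On polynomials of degree at most $n-2$, the kernel of $B\mapsto\{H,B\}$ has the basis $1,H,\dots,H^{k-1}$. Thus
\[
\dim\A_n=\frac{n(n+1)}2-\left(\frac{n(n-1)}2-k\right)=d_n .
\]
The Wronskian of a basis of $\A_n$ is analytic and not identically zero. Near a point where it does not vanish, $d_n-1$ simple zeros can be prescribed.
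\end{proof}

\begin{proposition}[\cite{R,HY}]\label{local}
Suppose that $I\not\equiv0$, and that the period annulus is bounded by a nondegenerate center at the level $h_0$ and by a homoclinic loop of a hyperbolic saddle at the level $h_1>h_0$.
\begin{itemize}
\item[(i)] A zero of $I$ in $(h_0,h_1)$ of multiplicity $m$ produces at most $m$ limit cycles. If $m$ is odd, it produces at least one.
\item[(ii)] If $I$ vanishes to order $m_0$ at $h_0$, then the center produces at most $m_0-1$ limit cycles.
\item[(iii)] With $\eta=h_1-h$, there is a convergent expansion
\begin{equation}\label{loop}
I=c_0+c_1\eta\log\eta+c_2\eta+c_3\eta^2\log\eta+c_4\eta^2+\cdots .
\end{equation}
If $c_{m_1}$ is the first nonzero coefficient, then the loop produces at most $m_1$ limit cycles.
\end{itemize}
\end{proposition}

\section{Some preliminary results}

We first consider a generic cubic $H$ with one center and three saddles. Replacing $H$ by $-H$ if necessary, we assume that the center is a minimum. Its level is denoted by $h_0$, and the levels of the saddles by $h_1<h_2<h_3$.

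\begin{lemma}\label{order}
One has $h_0<h_1$ and $\Sigma=(h_0,h_1)$. The period annulus is bounded by a homoclinic loop, and this loop is the only polycycle in the finite plane.
\end{lemma}

\begin{proof}
Restrict $H$ to the line through the center and a saddle. We get a polynomial of degree three with two critical points, and the center is a strict minimum. Hence $H$ increases along the segment from the center to the saddle. This gives $h_0<h_1$. It also shows that a disc $D_h$ with $h>h_1$ would contain a saddle, which is impossible in a period annulus.

All level curves are transversal to the line at infinity. So the ovals persist and stay bounded up to the level $h_1$, where they end in a homoclinic loop. Each level contains at most one saddle and there is only one center, so the index count excludes any other polycycle.
\end{proof}

Let $E_h$ be the complex affine curve $\{H=h\}$ and $\overline E_h$ its projective closure. For a regular value $h$, $\overline E_h$ is an elliptic curve. We use two standard facts about a continuous family of cycles $\alpha$ on $E_h$; see \cite{AGV}.

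\smallskip
(F1) Let $\gamma$ vanish at a Morse point with critical value $c$. Then $\oint_\gamma\omega$ is holomorphic at $c$ and vanishes there. With a suitable sign convention for the intersection form,
\[
\oint_\alpha\omega-\frac{\langle\alpha,\gamma\rangle}{2\pi i}\log(h-c)\oint_\gamma\omega
\]
is holomorphic at $c$. If several Morse points lie on the same level, their contributions are added.

(F2) Near infinity, $\oint_\alpha\omega$ equals $h^{(n+1)/3}$ times a convergent power series in $h^{-1/3}$. This follows by scaling $x$ and $y$ by $h^{1/3}$, since the cubic $H_3=1$ is smooth and transversal to the line at infinity.

\begin{lemma}\label{structure}
The integral $I$ extends holomorphically to $\C\setminus[h_1,\infty)$, and $I(h_0)=0$. There are functions $v_1,v_2,v_3$, holomorphic in $\C\setminus(-\infty,h_0]$ and real on $(h_0,\infty)$, with the following properties.
\begin{itemize}
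\item[(i)] $v_j(h_j)=0$, and $I+\pi^{-1}v_j\log(h_j-h)$ extends holomorphically from the upper half-plane to a neighborhood of $h_j$.
\item[(ii)] $v_2-v_1$ and $v_3-v_1$ are polynomials of degree at most $k$.
\item[(iii)] The function $v_1$ is bounded near $h_0$, and for some real $\theta\ne0$
\begin{align}
\Im I(t+i0)&=\sum_{h_j<t}v_j(t),&&t>h_1,\label{jump1}\\
\Im v_1(t+i0)&=\theta I(t),&&t<h_0.\label{jump2}
\end{align}
\end{itemize}
\end{lemma}

\begin{proof}
The cycle $\delta$ vanishes at the center, so the first assertion follows from (F1).

Let $\gamma_j$ be the cycle vanishing at the saddle of level $h_j$. We transport all cycles through the upper half-plane. Each critical level is a cubic curve with a single node, hence irreducible. So $\delta$ and the $\gamma_j$ are nonseparating simple curves, and they define primitive classes in $H_1(\overline E_h,\Z)$. Integration of the holomorphic form $dx/H_y$ identifies this group with a lattice in $\C$. Note that the periods of $dx/H_y$ are the derivatives of the periods of $y\,dx$.

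In Morse coordinates one sees that, for real $h$ near $h_j$, complex conjugation reverses the orientation of $\gamma_j$. Hence the integrals of real forms over $\gamma_j$ are purely imaginary there. By (F1), the period of $dx/H_y$ over $\gamma_1$ is then purely imaginary on the whole of $(h_0,h_2)$. A line through the origin contains at most two primitive vectors of a lattice. We can therefore orient $\gamma_2$ so that $\gamma_2=\gamma_1$ in $H_1(\overline E_h,\Z)$. In particular $\langle\gamma_1,\gamma_2\rangle=0$, so the period over $\gamma_1$ is holomorphic at $h_2$ and purely imaginary on $(h_0,h_3)$. The same argument now gives $\gamma_3=\gamma_1$ in $H_1(\overline E_h,\Z)$.

Intersection numbers on $E_h$ depend only on the classes in $H_1(\overline E_h,\Z)$. Hence $\langle\gamma_i,\gamma_j\rangle=0$, and $\kappa=\langle\delta,\gamma_j\rangle$ does not depend on $j$. We have $\kappa\neq0$, because on $(h_0,h_1)$ the period over $\delta$ is real and the period over $\gamma_1$ is purely imaginary. Put
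\[
v_j=-\frac{\kappa}{2i}\oint_{\gamma_j}\omega .
\]
By (F1), $v_j$ is holomorphic at $h_1$, $h_2$ and $h_3$, and (i) holds. It is real near $h_j$, and therefore on $(h_0,\infty)$.

The cycle $\gamma_j-\gamma_1$ has zero intersection with every cycle. So $v_j-v_1$ is entire by (F1), and (F2) gives (ii).

The function $I+\pi^{-1}\sum_jv_j\log(h_j-h)$ extends holomorphically across $(h_0,\infty)$. It is real on $(h_0,h_1)$, hence on all of $(h_0,\infty)$. This is \eqref{jump1}. Similarly, by (F1) the function $v_1+\frac{\kappa^2}{4\pi}I\log(h-h_0)$ is holomorphic and real along $(-\infty,h_1)$. So $v_1$ is bounded near $h_0$, and \eqref{jump2} holds with $\theta=-\kappa^2/4$.
\end{proof}

For Theorem \ref{t2} we use the cubics
\begin{equation}\label{Hb}
H^{b}(x,y)=yx^2+bx+P(y),\qquad P(y)=y(y-1)(y+a),\quad 0<a<1 .
\end{equation}
The cubic $H^0$ has a minimum in the strip $0<y<1$, a maximum in the strip $-a<y<0$, and two saddles $(\pm\sqrt a,0)$ on the level $0$. For small $b\neq0$ the levels of the saddles are $\pm b\sqrt a+O(b^2)$, so $H^b$ is generic with two centers. We always work with the ovals around the minimum.

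\begin{lemma}\label{negative}
Let $b\ne0$, $i\ge0$ and $j\ge1$. There is a polynomial $f$ of degree at most $3(i+j)-2$ such that $\iint_{D_h}x^iy^{-j}=\iint_{D_h}f$ for all $h$ with $\overline D_h\subset\{y>0\}$. In particular, for these $h$, the functions $\iint_{D_h}y^{-j}$ with $1\le j\le k$ belong to $\A_n(H^b)$.
\end{lemma}

\begin{proof}
Write $H=H^b$, and write $f\sim0$ if $\iint_{D_h}f\equiv0$. By Stokes' formula, $\{H,g\}\sim0$ for every $g$ that is smooth in $y>0$. Taking $g=H^i\log y$ gives $H^i\,(2x+b/y)\sim0$. Since $H^i-(bx)^i$ is divisible by $y$, this proves the case $j=1$.

For $j\ge2$, the choice $g=x^iy^{1-j}$ gives
\[
(1-j)(2xy+b)x^iy^{-j}-i\left(x^2+P'(y)\right)x^{i-1}y^{1-j}\sim0 .
\]
This expresses $x^iy^{-j}$ through polynomials of degree at most $i$ and through monomials $x^{i'}y^{-j'}$ with $1\le j'<j$ and $i'+j'\le i+j$. The first assertion follows by induction on $j$. The second holds because $3k-2\le n-1$.
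\end{proof}

\begin{lemma}\label{basis}
Let $A_0,\dots,A_{m-1},B_0,\dots,B_{m-1}$ be polynomials of degree one such that no $A_i$ has a root in common with any $B_j$. Then the products $A_0\cdots A_{j-1}B_j\cdots B_{m-1}$, $0\le j\le m$, form a basis of the polynomials of degree at most $m$.
\end{lemma}

\begin{proof}
Evaluate a vanishing linear combination at the root of $A_0$. The coefficient with $j=0$ must be zero. Divide by $A_0$ and use induction.
\end{proof}

\section{Asymptotic expansions for the related functions}

We begin with the case of three saddles. Assume that $I\not\equiv0$, and let $m_1$ be as in Proposition \ref{local}. Put
\[
\alpha=\left\lfloor\frac{m_1+1}2\right\rfloor,\qquad
\beta=\left\lfloor\frac{m_1}2\right\rfloor+1,\qquad
p=\begin{cases}\beta-k-1,&\alpha\le k,\\ \alpha-k-1,&\alpha>k.\end{cases}
\]
Then $\alpha\le\beta\le\alpha+1$ and $\alpha+\beta-1=m_1$. Let $e_1=1$ if $3$ divides $n+1$, and $e_1=0$ otherwise. Finally, put
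\[
U=I^{(k+1)},\qquad V=v_1^{(k+1)}.
\]

\begin{lemma}\label{asym}
\begin{itemize}
\item[(i)] At infinity $U=o(|h|^{-e_1})$. If $e_1=1$, then also $I^{(k)}=o(1)$.
\item[(ii)] As $h\to h_1$, $I^{(l)}(h)\to0$ for $l<\alpha$, and $U=O\left(|h-h_1|^{p}\,|\log|h-h_1||\right)$. The function $V$ vanishes at $h_1$ to order at least $\max(\beta-k-1,0)$.
\item[(iii)] Near $h_j$, $j=2,3$, one has $U=O\left(|h-h_j|^{-k}\,|\log|h-h_j||\right)$.
\end{itemize}
\end{lemma}

\begin{proof}
By (F2), $v_1=\sum_{m\le n+1}a_mh^{m/3}$ for large $h>0$, with real $a_m$. Then \eqref{jump2} gives
\[
\theta I(h)=\sum_{m\le n+1}a_m\sin\frac{\pi m}{3}\,(-h)^{m/3}
\]
for large negative $h$, and hence for all large $h$ in the cut plane. No integer exponent occurs in this series. So its leading exponent is less than $k+1-e_1$, and termwise differentiation gives (i).

By \eqref{loop} and Lemma \ref{structure}(i), $I=\phi-\pi^{-1}v_1\log\eta$, where $\phi$ and $v_1$ are holomorphic at $\eta=0$, $\phi=O(\eta^\alpha)$ and $v_1=O(\eta^\beta)$. The derivatives of order $k+1$ of the two terms are $O(\eta^{\max(\alpha-k-1,0)})$ and $O(\eta^{\beta-k-1}\log\eta)$. This gives (ii). Statement (iii) follows in the same way from $v_j(h_j)=0$.
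\end{proof}

We turn to the cubic $H^0$ in \eqref{Hb}. Its ovals around the minimum lie on the levels $h=-\eta$, where $0<\eta<\eta_0=\max_{[0,1]}(-P)$. For a Laurent polynomial $f(y)$ put
\begin{equation}\label{L}
L_f(\eta)=\iint_{D_{-\eta}}f(y)\,dxdy=2\int_0^1f(y)\,y^{-1/2}\left(-P(y)-\eta\right)_+^{1/2}dy .
\end{equation}

\begin{lemma}\label{poles}
As $\eta\to0^+$, $L_{1/y}\sim C_1\log(1/\eta)$ and $L_{y^{-j}}\sim C_j\eta^{1-j}$ for $j\ge2$, where all $C_j>0$.
\end{lemma}

\begin{proof}
We have $L_{y^{-j}}=2\int_0^1y^{-j}\left((1-y)(y+a)-\eta/y\right)_+^{1/2}dy$. For $j\ge2$, substitute $y=\eta z$. Dominated convergence gives $C_j=2\int_{1/a}^\infty z^{-j}\sqrt{a-1/z}\,dz$. For $j=1$ the main contribution comes from the range $\eta\ll y\ll1$, and $C_1=2\sqrt a$.
\end{proof}

Now let $f$ be a polynomial. By (F1), $L_f$ has a convergent expansion of the form \eqref{loop}, whose coefficients we denote by $c_m(f)$. Fubini's theorem gives, for $\operatorname{Re}s>0$,
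\begin{equation}\label{mellin}
\widehat L_f(s):=\int_0^{\eta_0}\eta^{s-1}L_f(\eta)\,d\eta=\sqrt\pi\,\frac{\Gamma(s)}{\Gamma(s+\frac32)}\,M_f(s),
\end{equation}
where
\[
M_f(s)=\int_0^1f(y)\,y^s(1-y)^{s+\frac12}(y+a)^{s+\frac12}\,dy .
\]
Both sides of \eqref{mellin} continue meromorphically to $\C$. The residue of $\widehat L_f$ at $s=0$ is $c_0(f)$. Its principal part at $s=-l$, $l\ge1$, is
\begin{equation}\label{principal}
-\frac{c_{2l-1}(f)}{(s+l)^2}+\frac{c_{2l}(f)}{s+l}.
\end{equation}

\begin{lemma}\label{connection}
Fix $q\ge1$ and let
\begin{equation}\label{f}
f(y)=\sum_{j=0}^{4q}g_j\,a^{4q-j}y^j+\sum_{j=4q+1}^{6q+1}g_j\,y^j .
\end{equation}
Then
\begin{equation}\label{split}
M_f(s)=X(s,a)+a^{2s+4q+\frac32}\,Y(s,a),
\end{equation}
where $X$ and $Y$ are linear in $(g_j)$ and meromorphic in $s$. At the integers, $X$ is holomorphic and $Y$ has at most simple poles; $Y$ is holomorphic at $s=0$. As $a\to0$, they converge locally uniformly on $\C\setminus\frac14\Z$ to
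\begin{align}
X_0(s)&=\Gamma(s+\tfrac32)\sum_{j=4q}^{6q+1}g_j\,\frac{\Gamma(2s+j+\frac32)}{\Gamma(3s+j+3)},\label{X0}\\
Y_0(s)&=\frac{\Gamma(s+1)\,\Gamma(-2s-4q-\frac32)}{\Gamma(-s-\frac12)}\,Q(s),\label{Y0}
\end{align}
where
\[
Q(s)=\sum_{j=0}^{4q}g_j\prod_{i=0}^{j-1}(s+1+i)\prod_{i=j}^{4q-1}\left(-2s-i-\tfrac52\right).
\]
In particular, the Laurent coefficients of $X$ and $Y$ at the integers converge to those of $X_0$ and $Y_0$.
\end{lemma}

\begin{proof}
By Euler's integral formula,
\[
M_{y^j}(s)=a^{s+\frac12}\,\frac{\Gamma(s+j+1)\,\Gamma(s+\frac32)}{\Gamma(2s+j+\frac52)}\;
{}_2F_1\left(-s-\tfrac12,\,s+j+1;\,2s+j+\tfrac52;\,-\tfrac1a\right).
\]
The connection formula between the arguments $z$ and $1/z$ \cite[15.8.2]{DLMF} turns this into
\begin{align*}
M_{y^j}(s)={}&\frac{\Gamma(s+\frac32)\,\Gamma(2s+j+\frac32)}{\Gamma(3s+j+3)}\;
{}_2F_1\left(-s-\tfrac12,\,-3s-j-2;\,-2s-j-\tfrac12;\,-a\right)\\
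&+a^{2s+j+\frac32}\,\frac{\Gamma(s+j+1)\,\Gamma(-2s-j-\frac32)}{\Gamma(-s-\frac12)}\;
{}_2F_1\left(s+j+1,\,-s-\tfrac12;\,2s+j+\tfrac52;\,-a\right).
\end{align*}
Off the set $\frac14+\frac12\Z$, both hypergeometric series are holomorphic in $s$ and equal $1+O(a)$, locally uniformly. Insert \eqref{f} and let $a\to0$. Only the terms with $j\ge4q$ survive in $X$, and only those with $j\le4q$ survive in $Y$.
\end{proof}

\section{Proof of Theorem \ref{t1}}

Theorem \ref{t1} is deduced from one inequality, which counts the interior zeros together with the orders at both ends of $\Sigma$.

\begin{proposition}\label{main}
Let $H$ be a generic cubic with one center and three saddles, and let $I\not\equiv0$. Let $z$ be the number of zeros of $I$ in $(h_0,h_1)$, and let $m_0,m_1$ be as in Proposition \ref{local}. Then
\[
z+(m_0-1)+m_1\le4k-2e_1+2e_2,
\]
where $e_2=0$ if $k$ is even and $e_2=1$ if $k$ is odd.
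\end{proposition}

Let $\nu$ be the number of zeros of $I$ in $(-\infty,h_0)$. It is finite, by (F2) and because $I$ is holomorphic at $h_0$.

\begin{lemma}\label{Vzeros}
The function $V$ has at most $\nu$ zeros in $(h_0,\infty)$. In particular $V\not\equiv0$.
\end{lemma}

\begin{proof}
By (F2), $v_1=O(|h|^{(n+1)/3})$, and $(n+1)/3<k+1$. So Cauchy's formula and \eqref{jump2} give, for $h>h_0$,
\begin{align*}
V(h)&=\frac{(k+1)!\,\theta}{\pi}\int_{-\infty}^{h_0}\frac{I(t)\,dt}{(t-h)^{k+2}}\\
&=\frac{(-1)^k\theta}{\pi}\int_0^\infty\sigma^{k+1}e^{-\sigma h}\left(\int_{-\infty}^{h_0}e^{\sigma t}I(t)\,dt\right)d\sigma .
\end{align*}
All these integrals converge absolutely. By Lemma \ref{laguerre}, the inner integral has at most $\nu$ zeros for $\sigma>0$. A second application of that lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
Let $z_U$ be the number of zeros of $U$ in $(-\infty,h_1)$. We estimate it from above and from below.

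Consider the function
\[
G(h)=U(h)\,(h_1-h)^{-p}(h_2-h)^k(h_3-h)^k .
\]
It is holomorphic in $\C\setminus[h_1,\infty)$ and real on $(-\infty,h_1)$. By Lemma \ref{asym}, it grows at most logarithmically at $h_1,h_2,h_3$, and $G=o(|h|^{2k-p-e_1})$ at infinity. By Lemma \ref{structure}(ii), the functions $v_1,v_2,v_3$ have the same derivative $V$ of order $k+1$. Put $h_4=\infty$. Then \eqref{jump1} gives, for $h_j<t<h_{j+1}$ and $j=1,2,3$,
\[
\Im G(t+i0)=j\,V(t)\,(h_1-t)^{-p}(h_2-t)^k(h_3-t)^k .
\]
By Lemmas \ref{Vzeros} and \ref{asym}(ii), $V$ has at most $\nu-\max(\beta-k-1,0)$ zeros in $(h_1,\infty)$. The remaining factors change sign $2e_2$ times there. Lemma \ref{petrov} now yields
\begin{equation}\label{upper}
z_U\le2k-p-e_1+\nu-\max(\beta-k-1,0)+2e_2 .
\end{equation}

On the other hand, $I$ has $\nu+m_0+z$ zeros in $(-\infty,h_1)$. By Rolle's theorem, passing from $I^{(l)}$ to $I^{(l+1)}$ loses at most one zero. One zero is regained for each end of the interval at which $I^{(l)}$ tends to $0$. By Lemma \ref{asym}, this happens at $h_1$ for $l<\alpha$, and at $-\infty$ for $l=k$ if $e_1=1$. Taking $l=0,\dots,k$, we obtain
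\begin{equation}\label{lower}
z_U\ge\nu+m_0+z-(k+1)+\min(\alpha,k+1)+e_1 .
\end{equation}

When \eqref{upper} and \eqref{lower} are compared, $\nu$ cancels, and we are left with
\[
z+(m_0-1)+\bigl[\,k+p+\min(\alpha,k+1)+\max(\beta-k-1,0)\,\bigr]\le4k-2e_1+2e_2 .
\]
If $\alpha\le k$, then $\beta\le k+1$ and the bracket equals $(\beta-1)+\alpha$. If $\alpha>k$, it equals $(\alpha-1)+(k+1)+(\beta-k-1)$. In both cases it equals $\alpha+\beta-1=m_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
For $n=3k-1$, $3k$ and $3k+1$, the number $d_n-1$ equals $4k-2$, $4k-1$ and $4k$, respectively. Also, $k$ is even exactly when $n\equiv-1,0,1\pmod6$. It follows that
\[
4k-2e_1+2e_2=d_n-1+\rho_n .
\]
Since $m_0\ge1$ and $m_1\ge0$, Proposition \ref{main} gives the bound for the zeros.

By Lemma \ref{order}, the limit cycles in a compact set can accumulate only on the center, on the ovals, or on the loop. By Proposition \ref{local} there are at most $z+(m_0-1)+m_1$ of them, and Proposition \ref{main} applies again. The lower bound follows from Corollary \ref{dim} and Proposition \ref{local}(i). Finally, $d_n-1=\lfloor(4n-2)/3\rfloor$.
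\end{proof}

\section{Proof of Theorem \ref{t2}}

Let $n=6q+2$, so that $k=2q+1$. The polynomials $f(y)$ of degree at most $n-1$ form a space of dimension $6q+2$. We spend all the free parameters on making $L_f$ as flat as possible at $\eta=0$. The point is that the resulting function still changes sign $q$ times.

\begin{proposition}\label{flat}
For all sufficiently small $a>0$ the following statements hold.
\begin{itemize}
\item[(i)] The functionals $c_0,\dots,c_{6q}$ are linearly independent on the polynomials $f(y)$ of degree at most $6q+1$.
\item[(ii)] If $f_*$ spans their common kernel, then $L_{f_*}$ changes sign at least $q$ times in $(0,\eta_0)$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $f$ in the form \eqref{f}, and use the $g_j$ as coordinates. The factor $\Gamma(s)/\Gamma(s+\frac32)$ in \eqref{mellin} has a simple pole at each integer $-l\le0$. Hence $c_0$ is a nonzero multiple of $M_f(0)$. By \eqref{principal}, the pair $c_{2l-1},c_{2l}$ spans the same space of functionals as the residue and the constant Laurent coefficient of $M_f$ at $s=-l$.

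Multiplication by the nonvanishing entire function $a^{-2s-4q-3/2}$ acts on these two Laurent coefficients by an invertible triangular matrix. Put
\[
\widetilde M_f=a^{-2s-4q-\frac32}M_f=Y+a^{-2s-4q-\frac32}X .
\]
Then $c_0,\dots,c_{6q}$ span the same space as the following $6q+1$ functionals:
\begin{itemize}
\item the constant coefficient of $M_f$ at $-l$, for $0\le l\le2q$;
\item the residue of $\widetilde M_f$ at $-l$, for $1\le l\le3q$;
\item the constant coefficient of $\widetilde M_f$ at $-l$, for $2q<l\le3q$.
\end{itemize}
At $s=-l$ the exponent $2s+4q+\frac32$ is at least $\frac32$ if $l\le2q$, and at most $-\frac12$ if $l>2q$. So, by Lemma \ref{connection}, as $a\to0$ the functionals of the first kind tend to $X_0(-l)$, and the others tend to the corresponding Laurent coefficients of $Y_0$. The factor in front of $Q$ in \eqref{Y0} has a simple pole at each negative integer. Hence the limit functionals span the same space as
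\begin{equation}\label{limit}
X_0(-l)\ \ (0\le l\le2q),\qquad Q(-l)\ \ (1\le l\le3q),\qquad Q'(-l)\ \ (2q<l\le3q).
\end{equation}

We check that these are independent. By Lemma \ref{basis}, the map $(g_0,\dots,g_{4q})\mapsto Q$ is a bijection onto the polynomials of degree at most $4q$. So the $4q$ functionals in \eqref{limit} that involve $Q$ are independent. They vanish exactly when $Q$ is a multiple of
\[
Q_*(s)=\prod_{l=1}^{2q}(s+l)\prod_{l=2q+1}^{3q}(s+l)^2 .
\]
The terms of \eqref{X0} with $j>4q$ add up to
\[
\frac{\Gamma(s+\frac32)\,\Gamma(2s+4q+\frac52)}{\Gamma(3s+6q+4)}
\sum_{j=0}^{2q}g_{4q+1+j}\prod_{i=0}^{j-1}\left(2s+4q+\tfrac52+i\right)\prod_{i=j}^{2q-1}(3s+4q+4+i).
\]
The first factor is finite and nonzero at $s=0,-1,\dots,-2q$. The roots of the linear factors in the two products lie in the disjoint sets $\frac14+\frac12\Z$ and $\frac13\Z$. By Lemma \ref{basis}, the sum is an arbitrary polynomial of degree at most $2q$. Thus, whatever $g_0,\dots,g_{4q}$ are, the values $X_0(0),\dots,X_0(-2q)$ can be prescribed by a unique choice of $g_{4q+1},\dots,g_{6q+1}$.

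So the functionals \eqref{limit} are independent, and (i) holds for small $a$. Moreover, $f_*$ can be normalized so that its coordinates $g_j$ converge, as $a\to0$, to the solution of the limit system with $Q=Q_*$.

Since $L_{f_*}=O(\eta^{3q+1}\log\eta)$, the integral in \eqref{mellin} converges absolutely for $s>-3q-1$. This half-line contains the $q+1$ points
\[
s_l=-l+\tfrac18,\qquad l=2q+1,\dots,3q+1 .
\]
At each of them $-2s_l-4q-\frac32\ge\frac14$, so $\widetilde M_{f_*}(s_l)\to Y_0(s_l)$. We now use \eqref{mellin}, \eqref{Y0} and the reflection formula
\[
\Gamma(s+\tfrac32)\,\Gamma(-s-\tfrac12)=-\frac{\pi}{\cos\pi s}.
\]
They give, for $s=s_l$,
\[
\lim_{a\to0}a^{-2s-4q-\frac32}\,\widehat L_{f_*}(s)
=-\frac{s\,\Gamma(s)^2}{\sqrt\pi}\,\Gamma\left(-2s-4q-\tfrac32\right)Q_*(s)\,\cos\pi s .
\]
At $s=s_l$ we have $-s\Gamma(s)^2>0$, $\Gamma(-2s-4q-\frac32)>0$ and $Q_*(s)>0$, while $\cos\pi s_l$ has the sign $(-1)^l$. So for small $a$ the function $\widehat L_{f_*}$ has at least $q$ zeros in $s>-3q-1$. Lemma \ref{laguerre}, with $t=\log\eta$, gives (ii).
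\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
Fix $a$ as in Proposition \ref{flat}. By part (i) of that proposition, there are $6q+1$ functions $L_f$ with $\deg f\le n-1$ whose leading terms at $\eta=0$ are
\begin{equation}\label{scale1}
\eta^{3q},\quad\eta^{3q}\log\eta,\quad\dots,\quad\eta,\quad\eta\log\eta,\quad1 .
\end{equation}
By Lemma \ref{poles}, the $k$ functions $L_{1/y},\dots,L_{y^{-k}}$ continue this list. Up to nonzero factors their leading terms are
\begin{equation}\label{scale2}
\log\eta,\quad\eta^{-1},\quad\dots,\quad\eta^{1-k}.
\end{equation}
As $\eta\to0^+$, each of these functions dominates all the preceding ones, and the first dominates $L_{f_*}$.

Start with $L_{f_*}$ and $q+1$ points of $(0,\eta_0)$ at which its signs alternate. Add a multiple of the first function of the list, so small that the signs at the chosen points do not change. Choose the sign of the multiple so that, near $\eta=0$, the sum has the sign opposite to its sign at the leftmost chosen point. This gives one more point of alternation. Repeat the step with each function of the list in turn.

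After the functions \eqref{scale1} we have an element of $\A_n(H^0)$ with at least $q+(6q+1)=7q+1$ sign changes. This proves (b). After the functions \eqref{scale2} we have a Laurent polynomial $f(y)$, with exponents between $-k$ and $n-1$, such that $L_f$ has at least
\[
7q+1+k=9q+2
\]
sign changes.

The chosen points lie in a compact subinterval of $(0,\eta_0)$, and the corresponding discs lie in $y>0$. Hence, for small $b\ne0$, the integral of $f$ over the discs $D_h$ of $H^b$ has the same signs at these points. By Lemma \ref{negative} this integral belongs to $\A_n(H^b)$. The signs also persist when $H^b$ is replaced by any nearby cubic and the form $\omega$ is kept fixed. This proves (a); the dimension is given by Corollary \ref{dim}.

Each sign change of $I$ gives a sign change of the analytic displacement function for small $\epsilon\neq0$, and hence a limit cycle. Finally, $Z(3,n)$ is nondecreasing in $n$. For $n\ge8$, taking $q=\lfloor(n-2)/6\rfloor$ gives $Z(3,n)\ge9q+2>\frac32n-9$. For $n\le7$ the inequality follows from Corollary \ref{dim}.
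\end{proof}

\section{Comments}

1. The bound of Theorem \ref{t1} holds for the number of distinct zeros of $I$ for every cubic $H$ whose cubic part has three distinct real linear factors, generic or not. This includes the Hamiltonian triangle and the hyperbolic segment. Indeed, suppose that $I\not\equiv0$ has $N$ distinct zeros. Adding to $I$ a small multiple of the area of $D_h$, with a suitable sign, we get at least $N$ sign changes. They persist for a nearby generic cubic. The gradient of that cubic has total index $-2$, so it has one center and three saddles.

2. The two theorems differ because of the position of the vanishing cycles. With three saddles, the cycles $\gamma_1,\gamma_2,\gamma_3$ coincide on the compact curve, so $v_1$ has only one cut and Lemma \ref{Vzeros} applies. A second center gives $v_1$ a second cut. Theorem \ref{t2} shows that this obstacle belongs to the problem and not only to the method.

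3. We have not determined $Z(3,n)$. When $n$ is not prime to $6$, Theorem \ref{t1} leaves a gap of $\rho_n\le3$. For instance, for $n=2$ it gives four, while the sharp bound is two \cite{HI1}. We do not know whether $3n/2$ is the true growth rate for two centers. Nor do we know whether the rate $4n/3$ remains valid for cubics with a pair of complex critical points.

\begin{thebibliography}{99}

\bibitem{A} V. I. Arnold, \emph{Geometrical methods in the theory of ordinary differential equations}, Springer, New York, 1983.

\bibitem{AGV} V. I. Arnold, S. M. Gusein-Zade and A. N. Varchenko, \emph{Singularities of differentiable maps, Vol. II}, Birkh\"auser, Boston, 1988.

\bibitem{CLLZ} F. Chen, C. Li, J. Llibre and Z. Zhang, \emph{A unified proof on the weak Hilbert 16th problem for $n=2$}, J. Differential Equations \textbf{221} (2006), 309--342.

\bibitem{G1} L. Gavrilov, \emph{Petrov modules and zeros of Abelian integrals}, Bull. Sci. Math. \textbf{122} (1998), 571--584.

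\bibitem{G2} L. Gavrilov, \emph{Abelian integrals related to Morse polynomials and perturbations of plane Hamiltonian vector fields}, Ann. Inst. Fourier \textbf{49} (1999), 611--652.

\bibitem{G3} L. Gavrilov, \emph{The infinitesimal 16th Hilbert problem in the quadratic case}, Invent. Math. \textbf{143} (2001), 449--497.

\bibitem{GI1} L. Gavrilov and I. D. Iliev, \emph{Complete hyperelliptic integrals of the first kind and their non-oscillation}, Trans. Amer. Math. Soc. \textbf{356} (2004), 1185--1207.

\bibitem{GI2} L. Gavrilov and I. D. Iliev, \emph{Quadratic perturbations of quadratic codimension-four centers}, J. Math. Anal. Appl. \textbf{357} (2009), 69--76.

\bibitem{HY} M. Han and P. Yu, \emph{Normal forms, Melnikov functions and bifurcations of limit cycles}, Springer, London, 2012.

\bibitem{HI1} E. Horozov and I. D. Iliev, \emph{On the number of limit cycles in perturbations of quadratic Hamiltonian systems}, Proc. London Math. Soc. \textbf{69} (1994), 198--224.

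\bibitem{HI2} E. Horozov and I. D. Iliev, \emph{Linear estimate for the number of zeros of Abelian integrals with cubic Hamiltonians}, Nonlinearity \textbf{11} (1998), 1521--1537.

\bibitem{Il} Yu. S. Ilyashenko, \emph{The origin of limit cycles under perturbation of the equation $dw/dz=-R_z/R_w$, where $R(z,w)$ is a polynomial}, Math. USSR Sb. \textbf{7} (1969), 353--364.

\bibitem{LZ} C. Li and Z. Zhang, \emph{Remarks on 16th weak Hilbert problem for $n=2$}, Nonlinearity \textbf{15} (2002), 1975--1992.

\bibitem{MZ} Q. Meng and Y. Zhao, \emph{Cyclicity of period annuli of quadratic codimension four centers}, arXiv:2611.33230 (2026).

\bibitem{NS} E. M. Nikishin and V. N. Sorokin, \emph{Rational approximations and orthogonality}, Amer. Math. Soc., Providence, 1991.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

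\bibitem{P} G. S. Petrov, \emph{The Chebyshev property of elliptic integrals}, Funct. Anal. Appl. \textbf{22} (1988), 72--73.

\bibitem{PS} G. P\'olya and G. Szeg\H{o}, \emph{Problems and theorems in analysis II}, Springer, New York, 1976.

\bibitem{R} R. Roussarie, \emph{On the number of limit cycles which appear by perturbation of separatrix loop of planar vector fields}, Bol. Soc. Brasil. Mat. \textbf{17} (1986), 67--101.

\bibitem{YH} P. Yu and M. Han, \emph{Bifurcation of limit cycles in quadratic Hamiltonian systems with various degree polynomial perturbations}, Chaos Solitons Fractals \textbf{45} (2012), 772--794.

\bibitem{Z} Y. Zhao, \emph{On the number of limit cycles in quadratic perturbations of quadratic codimension-four centres}, Nonlinearity \textbf{24} (2011), 2505--2522.

\end{thebibliography}

\end{document}
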